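\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}

\title{The critical modulus of continuity for the forward Kolmogorov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Integrable solutions to the forward Kolmogorov equation with a continuous, uniformly elliptic diffusion matrix need not be unique, and smooth functions need not be a core for the Stroock--Varadhan generator. We prove that the threshold is the modulus of continuity $\kappa_d/\log(1/r)$, and we determine the constant $\kappa_d$.
\end{abstract}

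\maketitle

\section{Introduction}

This paper concerns the forward Kolmogorov, or Fokker--Planck, equation
\begin{equation}\label{eq:FP}
\partial_t\rho=\partial_i\partial_k(a_{ik}\rho)
\end{equation}
on the torus $\T^d$, $d\ge2$. Throughout, $a=a(x)$ is a continuous field of symmetric positive definite matrices. We write $Lu=a:D^2u$, we denote the right-hand side of \eqref{eq:FP} by $L^*\rho$, and we give matrices the Hilbert--Schmidt norm. The continuity of $a$ will be measured by
\[
\kappa(a):=\limsup_{r\to0}\ \log(1/r)\sup_{|x-y|\le r}\big|a(x)^{-1/2}a(y)a(x)^{-1/2}-I\big|,
\]
and this number will be compared with
\[
\kappa_d:=\frac2{\Lambda_d},\qquad
\Lambda_d:=\max\Big\{d\fint_{S^{d-1}}|He\cdot e|\,de\ :\ H=H^T,\ \tr H=0,\ |H|=1\Big\}.
\]
Our main result is the following.

\begin{theorem}[The threshold for uniqueness]\label{thm:FP}
\leavevmode
\begin{itemize}
\item[(a)] If $\kappa(a)<\kappa_d$, then a weak solution to \eqref{eq:FP} is determined by its initial datum, and $C^\infty(\T^d)$ is a core for the generator of the associated diffusion.
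\item[(b)] For every $\e>0$ there is a coefficient $a$, smooth outside one point, with
\begin{equation}\label{eq:small}
\kappa(a)=\kappa_d,\qquad \|a-I\|_{C^0}+\|a-I\|_{W^{1,d}}\le\e,
\end{equation}
for which \eqref{eq:FP} has a weak solution $\rho\in C([0,\infty);L^1(\T^d))$ with $\rho(0)=0$ and $\rho(t)\ne0$ for all $t>0$. For this coefficient $C^2(\T^d)$ is not a core.
\end{itemize}
\end{theorem}

\noindent A \emph{weak solution} is a weakly$^*$ continuous curve of finite signed measures such that, for all $t$ and all $\varphi\in C^\infty(\T^d)$,
\begin{equation}\label{eq:weak}
\int\varphi\,d\rho(t)=\int\varphi\,d\rho(0)+\int_0^t\!\!\int L\varphi\,d\rho(s)\,ds .
\end{equation}
The generator is $L$ with the domain
\[
\mathcal D:=\Big\{u\in\bigcap_{p<\infty}W^{2,p}(\T^d):Lu\in C(\T^d)\Big\},
\]
and a \emph{core} is a subspace of $\mathcal D$ that is dense for the norm $\|u\|_{C^0}+\|Lu\|_{C^0}$.

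In the plane, $\kappa_2=\pi/\sqrt2$. In general $\Lambda_d$ is the largest value of $\mathbb E|Hg\cdot g|$ for a standard Gaussian vector $g$. Since $\mathbb E|Hg\cdot g|^2=2$ and $\Lambda_d\ge\Lambda_2$, we have $\sqrt2\le\kappa_d\le\pi/\sqrt2$ in every dimension.

\medskip

Equation \eqref{eq:FP} governs the law of the process
\begin{equation}\label{eq:SDE}
dX_t=\sqrt{2a(X_t)}\,dW_t .
\end{equation}
D.~Stroock and S.~R.~S.~Varadhan \cite{SV} proved that continuity and ellipticity of $a$ give uniqueness in law for \eqref{eq:SDE}. By the superposition principle of A.~Figalli \cite{Fig} and D.~Trevisan \cite{Tre}, they therefore give uniqueness of \emph{nonnegative} solutions to \eqref{eq:FP}. This argument says nothing about solutions that change sign. The question is thus whether the hypotheses of Stroock and Varadhan make the linear equation \eqref{eq:FP} well posed in $L^1$ and, if they do not, how much continuity is needed. By duality, this amounts to asking when the generator is the closure of the classical operator $L$.

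For H\"older coefficients the answer follows from Schauder theory, see \cite[Chapter 8]{EK}. The same proof works whenever $Lu=f$ has $C^2$ solutions for smooth $f$. This is so if the modulus of continuity of $a$ satisfies the Dini condition $\int_0\omega(r)\,dr/r<\infty$, and more generally if $a$ has Dini mean oscillation (H.~Dong and S.~Kim \cite{DK}). Other uniqueness theorems combine Sobolev regularity of $a$ with higher integrability of $\rho$, see \cite{Fig,LL} and the monograph \cite{BKRS}. Among conditions on the modulus of continuity alone, the Dini condition is the weakest one known to us to be sufficient. Theorem \ref{thm:FP} shows that it can be relaxed, and by exactly how much.

The closest negative results concern elliptic regularity. H.~Brezis \cite{Bre} showed that $W^{1,1}$ solutions to equations in divergence form with Dini coefficients are regular. T.~Jin, V.~Maz'ya and J.~Van Schaftingen \cite{JMV} showed that this fails for continuous coefficients. L.~Escauriaza and S.~Montaner \cite{EM} proved both statements for $W^{2,1}$ solutions to $Lu=f$, and also gave a solution whose Hessian is not in $BMO$. These counterexamples have one singular point and a logarithmic modulus of continuity. They suggest the qualitative content of Theorem \ref{thm:FP}(b), although we have not found it stated. They do not locate a threshold.

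For the coefficient in part (b) the process \eqref{eq:SDE} is very well behaved. It is unique in law and, for $d\ge3$, even pathwise unique, by a theorem of N.~Krylov \cite{Kry} on $W^{1,d}$ coefficients. The Sobolev exponent in \eqref{eq:small} is optimal, since $a\in W^{1,p}$ with $p>d$ implies $\kappa(a)=0$.

The same method finds the optimal modulus in the theorem of Escauriaza and Montaner. The critical constant is a different one.

\begin{theorem}[The threshold for $W^{2,1}$ solutions]\label{thm:W21}
Set $\kappa_d':=\sqrt2/(d-1)$.
\begin{itemize}
\item[(a)] If $\kappa(a)<\kappa_d'$, $u\in W^{2,1}(\T^d)$ and $Lu\in L^p(\T^d)$ with $1<p<\infty$, then $u\in W^{2,p}(\T^d)$.
\item[(b)] There are $a$ with $\kappa(a)=\kappa_d'$ and $u\in W^{2,1}(\T^d)$ such that $Lu$ is smooth and $u\notin W^{2,p}(\T^d)$ for all $p>1$.
\end{itemize}
\end{theorem}

Theorem \ref{thm:FP} will be deduced from its stationary counterpart.

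\begin{theorem}\label{thm:stat}
\leavevmode
\begin{itemize}
\item[(a)] If $\kappa(a)<\kappa_d$, then $C^\infty(\T^d)$ is a core.
\item[(b)] For every $\e>0$ there are a coefficient $a$, smooth outside one point and satisfying \eqref{eq:small}, and a nonzero $\sigma\in L^1(\T^d)$ with $L^*\sigma=\sigma$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:FP} assuming Theorem \ref{thm:stat}]
We use the contraction semigroups $P_t$ on $C(\T^d)$ and $S_t$ on $L^1(\T^d)$ recalled in Lemma \ref{l:semi}.

In case (a), the identity \eqref{eq:weak} extends to all $\varphi\in\mathcal D$. For such $\varphi$ the function $s\mapsto\int P_{t-s}\varphi\,d\rho(s)$ therefore has zero derivative. Hence $\int\varphi\,d\rho(t)=\int P_t\varphi\,d\rho(0)$, which determines $\rho(t)$.

In case (b), both $e^t\sigma$ and $S_t\sigma$ are weak solutions with initial datum $\sigma$. Their difference $\rho$ satisfies $\|\rho(t)\|_{L^1}\ge(e^t-1)\|\sigma\|_{L^1}$. Moreover $\sigma$ annihilates $(1-L)C^2(\T^d)$, while $(1-L)\mathcal D=C(\T^d)$. So $C^2(\T^d)$ is not a core.
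\end{proof}

\section{Comments on the proof}

This section is informal, and the later ones do not rely on it. Set $\tau=\log(1/r)$ and $\beta=\kappa(a)/\kappa_d$.

\subsection{First issue: unbounded second derivatives}
Without the Dini condition, functions in $\mathcal D$ may have unbounded Hessians even when $Lu$ is smooth. Boundedness is more than we need, however. As in the theory of DiPerna and Lions \cite{DL}, we mollify $u$ at scale $r$ and estimate a commutator. Its size is the oscillation of $a$, of order $1/\tau$, times the average of $|D^2u|$ on a ball of radius $r$. It is thus enough that these averages be $o(\tau)$.

\subsection{Second issue: the exact rate of growth}
Campanato's iteration loses a constant at each scale, so it cannot identify $\kappa_d$. We use it only for the oscillation of $D^2u$, which is of lower order. For the average of $D^2u$ we use an exact identity coming from Newton's theorem on radial potentials. It shows that the size $h(\tau)$ of this average obeys $h'\le\beta h/\tau+o(1)$, so that $h=o(\tau)$ if $\beta<1$. The reduction to an ordinary differential equation in $\tau$ is in the spirit of the work of Maz'ya and McOwen \cite{MM1,MM2}.

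\subsection{Third issue: attaining the constant}
We look for $a=I+bH$, with $b$ scalar and $H$ a maximizer in the definition of $\Lambda_d$. The equation $L^*\rho=0$ reads $\Delta\rho+H:D^2(b\rho)=0$. We prescribe the \emph{product} $m=b\rho$, concentrated near the origin, solve for $\rho$, and set $b=m/\rho$. The singular integral that gives $\rho$ collects the mass of $m$ from all smaller scales. This makes $\rho$ larger than $m$ by a factor of order $\tau$, so $b$ is continuous. One has to keep $\rho$ integrable, and to keep $m$ away from the zeros of $\rho$.

\section{Technical tools}

We write $B_r$ for the ball of radius $r$ centred at the origin, $e=x/|x|$, and $\Gamma$ for the radial fundamental solution of $\Delta$ in $\R^d$. For $x\neq0$,
\[
K(x):=D^2\Gamma(x)=\frac{I-d\,e\otimes e}{|S^{d-1}|\,|x|^d}.
\]
The traceless part of a matrix $A$ is denoted by $A^\circ$.

\subsection{Resolvents and semigroups}
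The next two lemmas are standard.

\begin{lemma}\label{l:res}
For $\lambda>0$ and $1<p<\infty$, the operator $\lambda-L:W^{2,p}(\T^d)\to L^p(\T^d)$ is an isomorphism. Its inverse $R_\lambda$ does not depend on $p$, and $\lambda\|R_\lambda f\|_{L^\infty}\le\|f\|_{L^\infty}$.
\end{lemma}

\begin{proof}
By \cite[Theorem 9.11 and Lemma 9.16]{GT}, we have $\|u\|_{W^{2,p}}\le C(\|Lu\|_{L^p}+\|u\|_{L^p})$, and $(\lambda-L)u\in L^q$ implies $u\in W^{2,q}$ for $p<q<\infty$. Bony's maximum principle \cite{Bony} gives the $L^\infty$ bound, and hence injectivity. Surjectivity follows by the method of continuity, starting from $\Delta$.
\end{proof}

For $p>d$, $R_\lambda$ maps $L^p$ into $C(\T^d)$. Hence the formula
\[
\int(Q_\lambda h)f=\int h\,R_\lambda f
\]
defines a bounded operator $Q_\lambda:L^1\to L^{p'}$, and $(\lambda-L^*)Q_\lambda h=h$.

\begin{lemma}\label{l:semi}
The operator $(L,\mathcal D)$ generates a strongly continuous contraction semigroup $P_t$ on $C(\T^d)$. There is a strongly continuous contraction semigroup $S_t$ on $L^1(\T^d)$ such that $S_th$ is a weak solution to \eqref{eq:FP} for every $h\in L^1$.
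\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{l:res} and the Hille--Yosida theorem. The operators $Q_\lambda$ satisfy the resolvent identity and $\lambda\|Q_\lambda\|_{L^1\to L^1}\le1$. They are injective, because the range of $R_\lambda$ contains $C^\infty$. They have dense range in $L^1$, because $R_\lambda$ is injective on $L^\infty$. So they form the resolvent of a contraction semigroup $S_t$, whose generator is a restriction of $L^*$.
\end{proof}

\subsection{Averages over balls}
For $0<\theta<1$ put $\ell=\log(1/\theta)$ and $\Omega_r=B_r\setminus B_{\theta r}$.

\begin{lemma}\label{l:G}
There is $G\in C^{1,1}(\R^d)$, vanishing outside $B_r$, such that $|G|\le C_\theta r^{2-d}$ and
\[
\Delta G=\frac{\mathbf 1_{B_{\theta r}}}{|B_{\theta r}|}-\frac{\mathbf 1_{B_r}}{|B_r|},\qquad
D^2G=\frac{\Delta G}d\,I+K\,\mathbf 1_{\Omega_r}.
\]
\end{lemma}

\begin{proof}
The potential $\Gamma*\mathbf 1_{B_s}/|B_s|$ equals $\Gamma$ outside $B_s$, and has Hessian $I/(d|B_s|)$ inside. Let $G$ be the difference of the potentials for $s=\theta r$ and $s=r$. The bound on $G$ follows by scaling.
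\end{proof}

The two critical constants come from the following inequalities.

\begin{lemma}\label{l:const}
Let $Z$ be a continuous matrix field on $B_r$ with $|Z(x)-Z(y)|\le\omega$ for all $x,y$. Let $A$ be a matrix, and let $H$ be symmetric and traceless with $|H|=1$. Then
\[
\Big|\int_{\Omega_r}(H:K)(Z:A)\Big|\le\frac{\ell\,\omega}{\kappa_d}\,|A|,\qquad
\Big|\int_{\Omega_r}K:Z\Big|\le\frac{\ell\,\omega}{\kappa_d'} .
\]
\end{lemma}

\begin{proof}
We have $\int_{\Omega_r}H:K=0$ and $\int_{\Omega_r}|H:K|\le\ell\Lambda_d$. The scalar function $Z:A$ differs from a constant by at most $\omega|A|/2$. This gives the first inequality.

For the second, fix a radius $s$ and an orthonormal frame $e_1,\dots,e_d$. Set $K_i=I-d\,e_i\otimes e_i$ and $Z_i=Z(se_i)$. Since $\sum_iK_i=0$ and $|K_i-K_k|=d\sqrt2$ for $i\ne k$,
\[
\Big|\frac1d\sum_iK_i:Z_i\Big|=\frac1{2d^2}\Big|\sum_{i,k}(K_i-K_k):(Z_i-Z_k)\Big|\le\frac{d-1}{\sqrt2}\,\omega .
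\]
Average over all frames, and integrate with respect to $ds/s$ over $(\theta r,r)$.
\end{proof}

For a scalar or matrix valued function $U$ set
\[
E(U;r):=\Big(\fint_{B_r}\Big|U-\fint_{B_r}U\Big|^2\Big)^{1/2}.
\]

\begin{lemma}\label{l:excess}
There are $\theta\in(0,1/2]$ and $C$, depending only on $d$, such that
\[
E(U;\theta r)\le\frac14E(U;r)+C\Big(\fint_{B_r}|V|^2\Big)^{1/2}
\]
whenever $U-V$ is harmonic in $B_r$.
\end{lemma}

\begin{proof}
The interior gradient estimate gives $E(U-V;\theta r)\le C_d\,\theta\,E(U-V;r)$. Choose $C_d\theta\le1/4$ and use the triangle inequality.
\end{proof}

From now on $\theta$ is the number given by Lemma \ref{l:excess}.

\subsection{A recursion}

\begin{lemma}\label{l:rec}
Let $0\le\beta<1$ and $\e_j\to0$. Suppose that the numbers $s_j,\alpha_j,E_j\in[0,M_j]$ satisfy, for $j\ge j_0$,
\begin{subequations}
\begin{align}
E_{j+1}&\le\tfrac14E_j+\tfrac Cj(\alpha_j+E_j)+\e_j,\label{eq:r1}\\
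\alpha_j&\le s_j+C+\tfrac Cj(\alpha_j+E_j),\label{eq:r2}\\
s_{j+1}&\le s_j+\tfrac\beta j\alpha_j+\tfrac CjE_j+\e_j.\label{eq:r3}
\end{align}
\end{subequations}
Then $(\alpha_j+E_j)/j\to0$, at a rate that depends only on $\beta$, $C$, $j_0$ and the sequences $(\e_j)$, $(M_j)$.
\end{lemma}

\begin{proof}
For large $j$, solve \eqref{eq:r2} for $\alpha_j$ and insert the result in the other two inequalities. With a new constant $C'$ and with $\e_j'=\e_j+C'/j$, we get
\[
s_{j+1}\le\Big(1+\frac\beta j+\frac{C'}{j^2}\Big)s_j+\frac{C'}jE_j+\e_j',\qquad
E_{j+1}\le\frac12E_j+\frac{C'}js_j+\e_j'.
\]
Fix $\gamma\in(\beta,1)$ and set $z_j=s_j+2C'E_j/j$. For large $j$ we obtain $z_{j+1}\le(1+\gamma/j)z_j+2\e_j'$, that is,
\[
\frac{z_{j+1}}{j+1}\le\Big(1-\frac{1-\gamma}{j+1}\Big)\frac{z_j}j+\frac{2\e_j'}{j+1}.
\]
Since $\sum1/j=\infty$ and $\e_j'\to0$, it follows that $z_j/j\to0$. Hence $s_j/j\to0$. The inequality for $E_{j+1}$ then gives $E_j\to0$, and \eqref{eq:r2} gives $\alpha_j/j\to0$.
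\end{proof}

\subsection{Coefficients with one singular point}
Write $\tau=\log(1/|x|)$. We call a symmetric matrix field $Z$, defined near $0\in\R^d$, \emph{$\kappa$-admissible} if it is smooth outside the origin, $Z(0)=0$, and
\[
|Z|\le\frac C\tau,\qquad|\nabla Z|\le\frac C{|x|\tau^{3/4}},\qquad
\sup_{x,y\in B_r}|Z(x)-Z(y)|\le\frac{\kappa+o(1)}{\log(1/r)}\quad(r\to0).
\]
Fix $\zeta\in C_c^\infty(B_2;[0,1])$ with $\zeta=1$ on $B_1$.

\begin{lemma}\label{l:coef}
Let $Z$ be $\kappa$-admissible and set $a=I+\zeta(x/\delta)Z$ on $\T^d$. Then $\kappa(a)\le\kappa$ for small $\delta$, and $a\to I$ in $C^0\cap W^{1,d}$ as $\delta\to0$.
\end{lemma}

\begin{proof}
The field $a-I$ is supported in $B_{2\delta}$ and obeys the first two bounds above, uniformly in $\delta$. Since $\int^\infty\tau^{-3d/4}d\tau<\infty$, the convergence follows.

Now fix $\delta$, let $|x-y|\le r$ and put $T=\log(1/r)$. If $x$ or $y$ lies in $B_{rT^2}$, then both lie in $B_{2rT^2}$. In this case $a(x)=I+o(1)$ and $|a(x)-a(y)|\le(\kappa+o(1))/T$. Otherwise the segment from $x$ to $y$ avoids $B_{rT^2/2}$, and the gradient bound gives $|a(x)-a(y)|\le CT^{-2}$.
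\end{proof}

\section{The main propositions and proof of Theorems \ref{thm:W21} and \ref{thm:stat}}

The positive statements rest on a growth estimate, and the negative ones on two local singular solutions.

\begin{proposition}\label{p:growth}
Assume one of the following:
\begin{itemize}
\item[(a)] $\kappa(a)<\kappa_d$ and $U=D^2u$ with $u\in\mathcal D$;
\item[(b)] $\kappa(a)<\kappa_d'$ and $U=w$ with $w,\,L^*w\in L^{2d}(\T^d)$.
\end{itemize}
Then
\[
\lim_{r\to0}\ \frac1{\log(1/r)}\sup_{x\in\T^d}\fint_{B_r(x)}|U|=0 .
\]
\end{proposition}

\begin{proposition}\label{p:sing}
In a ball around $0\in\R^d$ there exist:
\begin{itemize}
\item[(a)] a $\kappa_d$-admissible field $Z$ and a function $\rho\in L^1$ with $\partial_i\partial_k\big((I+Z)_{ik}\,\rho\big)=0$ in the sense of distributions;
\item[(b)] a $\kappa_d'$-admissible field $Z$ and a function $u\in W^{2,1}$ with $(I+Z):D^2u=0$ almost everywhere.
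\end{itemize}
The functions $\rho$ and $u$ are smooth outside the origin. Neither $\rho$ nor $D^2u$ belongs to $L^q(B_r)$ for any $q>1$, $r>0$.
\end{proposition}

Let $\eta_r$ be a standard mollifier supported in $B_r$. For $u\in W^{2,1}(\T^d)$ put $u_r=u*\eta_r$. Then
\begin{equation}\label{eq:comm}
Lu_r(x)-(Lu)*\eta_r(x)=\int\eta_r(x-y)\,\big(a(x)-a(y)\big):D^2u(y)\,dy .
\end{equation}
If $\kappa(a)<\infty$, then $|a(x)-a(y)|\le C/\log(1/r)$ in this integral.

\begin{proof}[Proof of Theorem \ref{thm:stat} assuming Propositions \ref{p:growth} and \ref{p:sing}]
(a) Let $u\in\mathcal D$. By Proposition \ref{p:growth}(a), the right-hand side of \eqref{eq:comm} tends to zero uniformly. Since $u$ and $Lu$ are continuous, $u_r\to u$ and $Lu_r\to Lu$ uniformly.

(b) Take $Z,\rho$ from Proposition \ref{p:sing}(a), and take $a$ from Lemma \ref{l:coef} with $\delta$ small. Set $\rho_*=\zeta(4x/\delta)\rho$. The distribution $L^*\rho_*$ vanishes near the origin, and $a,\rho_*$ are smooth elsewhere. So $L^*\rho_*$ is smooth and $h:=\rho_*-L^*\rho_*\in L^1$. Then
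\[
\sigma:=\rho_*-Q_1h
\]
satisfies $L^*\sigma=\sigma$. It is not zero, because $Q_1h\in L^q$ for some $q>1$ and $\rho_*\notin L^q$.

Lemma \ref{l:coef} gives $\kappa(a)\le\kappa_d$ and the smallness in \eqref{eq:small}. Since $\sigma$ annihilates $(1-L)C^\infty$, smooth functions are not a core. By part (a), $\kappa(a)=\kappa_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:W21} assuming Propositions \ref{p:growth} and \ref{p:sing}]
(a) We first show that $u\in W^{2,1}$ and $Lu=u$ imply $u=0$. Let $\varphi$ be smooth. Since $R_1$ is bounded on $L^{(2d)'}$, there is $w\in L^{2d}$ with $w-L^*w=\varphi$. By \eqref{eq:comm} and Fubini's theorem,
\[
\Big|\int\varphi\,u_r\Big|=\Big|\int w\,\big((Lu)*\eta_r-Lu_r\big)\Big|
\le\frac{C\|D^2u\|_{L^1}}{\log(1/r)}\sup_y\fint_{B_r(y)}|w| .
\]
This tends to zero by Proposition \ref{p:growth}(b). Hence $u=0$.

Now let $u\in W^{2,1}$ with $u,Lu\in L^q$ for some $q\in(1,\infty)$. The previous step, applied to $u-R_1(u-Lu)$, gives $u\in W^{2,q}$. We start with $q=\min\{p,d/(d-1)\}$ and reach $q=p$ by finitely many applications of the Sobolev embedding.

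(b) Take $Z,u$ from Proposition \ref{p:sing}(b) and $a$ from Lemma \ref{l:coef}. The function $\zeta(4x/\delta)u$ has the required properties. We have $\kappa(a)\le\kappa_d'$, and equality follows from part (a).
\end{proof}

\section{The singular solutions}

In this section we prove Proposition \ref{p:sing}. As before, $\tau=\log(1/|x|)$.

\subsection{Definition of the product}
Let $H$ be a maximizer in the definition of $\Lambda_d$, and set
\[
Y(x):=d\,He\cdot e,\qquad k(x):=-H:K(x)=\frac{Y(x)}{|S^{d-1}|\,|x|^d},\qquad
\mu(\tau):=\frac1{\tau^2\log^2\tau}.
\]
Thus $\fint_{S^{d-1}}|Y|=\Lambda_d$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Fix also $\psi\in C_c^\infty((-1,1);[0,1])$ with $\sum_{j\in\mathbb Z}\psi(\cdot-j)=1$. For integers $j\ge4$ define
\[
m_j(x):=\psi(\tau-j)\,\frac{\mu(\tau)}{|x|^d}\,|Y|\,\chi\big(\tau^{1/4}|Y|\big),\qquad m:=\sum_{j\ge4}m_j .
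\]
Each $m_j$ is smooth and supported in $B_{e^{1-j}}$, and
\begin{equation}\label{eq:mj}
|m_j|+e^{-j}|\nabla m_j|+j^{-1/4}e^{-2j}|D^2m_j|\le C\mu(j)\,e^{jd}.
\end{equation}
As $\tau\to\infty$, the spherical mean of $|Y|\chi(\tau^{1/4}|Y|)$ tends to $\Lambda_d$, and $\int_\tau^\infty\mu=(1+o(1))\tau\mu(\tau)$. Therefore $m\in L^1$ and
\begin{equation}\label{eq:mass}
M(\tau):=\int_{B_{e^{-\tau}}}m=(1+o(1))\,|S^{d-1}|\,\Lambda_d\,\tau\mu(\tau).
\end{equation}

\subsection{Estimates on the density}
Define the distribution $\rho:=-H:D^2(\Gamma*m)$. It is smooth outside the origin, and
\begin{equation}\label{eq:rho}
\Delta\rho+H:D^2m=0 .
\end{equation}

\begin{lemma}\label{l:rho}
The distribution $\rho$ belongs to $L^1(B_1)$. For small $|x|$,
\[
|\rho(x)-k(x)M(\tau)|\le C\frac{\mu(\tau)}{|x|^d},\qquad
|\nabla\rho(x)|\le C\frac{\tau\mu(\tau)}{|x|^{d+1}} .
\]
\end{lemma}

\begin{proof}
Since $H$ is traceless, $\rho_j:=-H:D^2(\Gamma*m_j)$ is the principal value convolution of $k$ with $m_j$. The kernel $k$ has zero mean on spheres, so \eqref{eq:mj} gives, at every point,
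\begin{equation}\label{eq:near}
|\rho_j|\le C\mu(j)e^{jd},\qquad|\nabla\rho_j|\le Cj^{1/4}\mu(j)e^{j(d+1)} .
\end{equation}
If $j\ge\tau+2$, then $x$ is at distance comparable to $|x|$ from the support of $m_j$. Since $\int m_j\le C\mu(j)$, we get
\begin{equation}\label{eq:far}
\Big|\rho_j(x)-k(x)\int m_j\Big|\le C\frac{\mu(j)e^{-j}}{|x|^{d+1}},\qquad
|\nabla\rho_j(x)|\le C\frac{\mu(j)}{|x|^{d+1}} .
\end{equation}
These bounds give $\|\rho_j\|_{L^1(B_1)}\le Cj\mu(j)$, which is summable. As $\sum m_j=m$ in $L^1$, we conclude that $\rho=\sum\rho_j$ in $L^1(B_1)$.

For the pointwise bounds, sum \eqref{eq:near} over $j<\tau+2$. The terms grow geometrically, so the sums are controlled by their last terms. Then sum \eqref{eq:far} over $j\ge\tau+2$, using
\[
\sum_{j\ge\tau+2}\int m_j=M(\tau)+O(\mu(\tau)),\qquad\sum_{j\ge\tau+2}\mu(j)\le C\tau\mu(\tau).\qedhere
\]
\end{proof}

\subsection{Definition of the coefficient}
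By Lemma \ref{l:rho} and \eqref{eq:mass},
\begin{equation}\label{eq:asym}
\rho=(1+o(1))\,\Lambda_d\,Y\,\frac{\tau\mu(\tau)}{|x|^d}\qquad\text{uniformly on }\{|Y|\ge\tau^{-1/4}\}
\end{equation}
as $x\to0$. In particular $\rho\notin L^q(B_r)$ for $q>1$. Apart from the origin, the set in \eqref{eq:asym} contains the support of $m$. So in a small ball we can define $b:=m/\rho$ where $m\ne0$, and $b:=0$ elsewhere and at the origin. This function is smooth outside the origin, and $b\rho=m$. By \eqref{eq:asym},
\[
|b|\le\frac{1+o(1)}{\Lambda_d\,\tau}.
\]
On the support of $m$ we have, by \eqref{eq:mj}, \eqref{eq:asym} and Lemma \ref{l:rho},
\[
|\nabla b|\le\frac{|\nabla m|+|b||\nabla\rho|}{|\rho|}\le\frac C{|x|\,\tau|Y|}\le\frac C{|x|\,\tau^{3/4}} .
\]
Hence $Z:=bH$ is admissible with constant $2/\Lambda_d=\kappa_d$. Since $(I+Z)\rho=\rho I+mH$, equation \eqref{eq:rho} proves Proposition \ref{p:sing}(a).

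\subsection{The strong solution}
Here we use a radial example of the type found in \cite{JMV,EM}, with the parameters set at the endpoint. Let $N(\tau)=\tau^{-1}(\log\tau)^{-2}$, and let $u$ be radial with $\partial_ru=|x|^{1-d}N(\tau)$. Then
\[
\partial_r^2u=-|x|^{-d}\big((d-1)N+N'\big),\qquad\Delta u=-|x|^{-d}N' .
\]
Since $\int^\infty N<\infty$ and $|\nabla u|=o(|x|^{1-d})$, we have $u\in W^{2,1}$ near the origin. Also $D^2u\notin L^q(B_r)$ for $q>1$. The equation $(I+Z):D^2u=0$ holds with
\[
Z:=b\,e\otimes e,\qquad b:=\frac{-N'}{(d-1)N+N'}=\frac{1+o(1)}{(d-1)\tau}>0 .
\]
Moreover $|\nabla Z|\le C/(|x|\tau)$. Since $Z(x):Z(y)\ge0$, we have $|Z(x)-Z(y)|^2\le b(x)^2+b(y)^2$. So $Z$ is $\kappa_d'$-admissible, and Proposition \ref{p:sing}(b) follows.

\section{Proof of Proposition \ref{p:growth}}

Fix $\kappa$ strictly between $\kappa(a)$ and the relevant critical constant. Given $x_0\in\T^d$, use the coordinates $y$ defined by $x=x_0+a(x_0)^{1/2}y$. The equations keep their form, and the coefficient becomes
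\[
I+Z(y):=a(x_0)^{-1/2}\,a(x)\,a(x_0)^{-1/2},\qquad Z(0)=0 .
\]
We keep the names of the unknowns, with derivatives now taken in $y$. All constants below are independent of $x_0$.

Let $r_j=\theta^j$, so that $\log(1/r_j)=j\ell$. For $y,y'\in B_{r_j}$ the corresponding points satisfy $|x-x'|\le Cr_j$, and the operator norm of $a(x')^{1/2}a(x_0)^{-1/2}$ is $1+o(1)$. By the definition of $\kappa(a)$, there is therefore $j_0$ such that
\begin{equation}\label{eq:osc}
|Z(y)-Z(y')|\le\omega_j:=\frac\kappa{j\ell}\qquad\text{for }y,y'\in B_{r_j},\ j\ge j_0 .
\end{equation}
In particular $|Z|\le\omega_j$ on $B_{r_j}$. Set
\[
A_j:=\fint_{B_{r_j}}U,\qquad\alpha_j:=|A_j|,\qquad E_j:=E(U;r_j),
\]
so that $(\fint_{B_{r_j}}|U|^2)^{1/2}\le\alpha_j+E_j$.

In each of the two cases we define $s_j$ and verify the hypotheses of Lemma \ref{l:rec}, with $M_j=Cr_j^{-d/2}$. The lemma then gives $\fint_{B_{r_j}}|U|=o(j)$, uniformly in $x_0$. This proves the proposition, because the linear changes of variables are uniformly bi-Lipschitz and consecutive radii have a fixed ratio. Below, $G$ is the function of Lemma \ref{l:G} for $r=r_j$, and $\Omega=\Omega_{r_j}$. Note that $|K|\le Cr_j^{-d}$ on $\Omega$.

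\medskip\noindent\textit{1. Case (a).} Put $f=Lu$ and $s_j:=|A_j^\circ|$. We have
\begin{equation}\label{eq:lap}
\Delta u=f-Z:U .
\end{equation}
The numbers $\phi_j:=\osc_{B_{r_j}}f$ tend to zero uniformly in $x_0$.

Let $V=D^2\big(\Gamma*((\Delta u-f(0))\mathbf 1_{B_{r_j}})\big)$. In $B_{r_j}$, the difference $U-V$ is the Hessian of a function with constant Laplacian, so it is harmonic. By Plancherel's theorem and \eqref{eq:lap},
\[
\Big(\fint_{B_{r_j}}|V|^2\Big)^{1/2}\le\phi_j+\omega_j(\alpha_j+E_j).
\]
Lemma \ref{l:excess} now gives \eqref{eq:r1}. Averaging \eqref{eq:lap} gives $|\tr A_j|\le\|f\|_{C^0}+\omega_j(\alpha_j+E_j)$, and hence \eqref{eq:r2}.

Integration by parts yields $\int\Delta G\,D^2u=\int D^2G\,\Delta u$. By Lemma \ref{l:G}, the traceless part of this identity is
\[
A_{j+1}^\circ-A_j^\circ=\int_\Omega K\,\Delta u .
\]
Pair it with a symmetric traceless unit matrix $H$ such that $H:A_{j+1}^\circ=s_{j+1}$, and write
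\[
\Delta u=f-Z:A_j-Z:(U-A_j).
\]
The first term contributes at most $C\phi_j$, because $\int_\Omega K=0$. The third contributes at most $C\omega_jE_j$. By Lemma \ref{l:const} and \eqref{eq:osc}, the second contributes at most
\[
\frac{\ell\,\omega_j}{\kappa_d}\,\alpha_j=\frac{\kappa}{\kappa_d}\,\frac{\alpha_j}j .
\]
This proves \eqref{eq:r3} with $\beta=\kappa/\kappa_d<1$.

\medskip\noindent\textit{2. Case (b).} Put $g=L^*w\in L^{2d}$ and
\[
\widetilde A_j:=\fint_{B_{r_j}}\Big(1+\frac{\tr Z}d\Big)w,\qquad s_j:=|\widetilde A_j| .
\]
Inequality \eqref{eq:r2} follows from $|Z|\le\omega_j$. Since $\Delta w=g-\partial_i\partial_k(Z_{ik}w)$, the function $w-V$ is harmonic in $B_{r_j}$ for
\[
V=\Gamma*(g\mathbf 1_{B_{r_j}})-\partial_i\partial_k\big(\Gamma*(Z_{ik}w\mathbf 1_{B_{r_j}})\big).
\]
By H\"older's inequality, the first term is bounded by $Cr_j$ on $B_{r_j}$. By Plancherel's theorem, the quadratic mean of the second over $B_{r_j}$ is at most $\omega_j(\alpha_j+E_j)$. So Lemma \ref{l:excess} gives \eqref{eq:r1}.

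By approximation, $G$ is an admissible test function in the equation $L^*w=g$. By Lemma \ref{l:G} and $\tr K=0$, the resulting identity is
\[
\widetilde A_{j+1}-\widetilde A_j=\int gG-A_j\int_\Omega K:Z-\int_\Omega(K:Z)(w-A_j).
\]
The first term is at most $Cr_j$ in absolute value, and the last is at most $C\omega_jE_j$. By Lemma \ref{l:const}, the middle one is at most $(\kappa/\kappa_d')\,\alpha_j/j$. This proves \eqref{eq:r3} with $\beta=\kappa/\kappa_d'<1$.

\medskip
Proposition \ref{p:growth} is proved, and with it Theorems \ref{thm:stat}, \ref{thm:W21} and \ref{thm:FP}. \qed

\end{document}
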